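\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ord}{\operatorname{ord}}

\title{On the Analytic Functions Which Satisfy Modular Equations\\ for a Dense Group of Substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

If $\phi(u)$ has an algebraic addition theorem, every translate of $\phi$ is an algebraic function of $\phi$. \textsc{Weierstrass} showed that addition theorems occur only for algebraic functions of $u$, of $e^{\mu u}$ and of $\wp(u)$. The strength of his theorem is that it starts from a single function element. Finiteness of the number of branches and periodicity are conclusions, as is especially clear in the proof given by \textsc{Koebe}.\footnote{P. Koebe, \emph{On those analytic functions of one argument which possess an algebraic addition theorem} (1914), English translation, arXiv:1212.6119.}

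In 1887 \textsc{Poincar\'e} looked for the counterpart of the addition theorem in the non-Euclidean plane. He found it in the Fuchsian functions of arithmetic origin.\footnote{H. Poincar\'e, \emph{Les fonctions fuchsiennes et l'arithm\'etique}, J. Math. Pures Appl. (4) 3 (1887).} These satisfy \emph{modular equations}
\[
G_\gamma[\phi(u),\phi(\gamma u)]=0,\qquad G_\gamma\ \text{a nonzero polynomial},
\]
for all $\gamma$ in a dense subgroup of $\PSL_2(\R)$. The subject of this paper is the converse, which is the non-Euclidean form of Weierstrass's problem: which function elements have this property?

When $\phi$ is assumed to be automorphic for a lattice, the answer is the theorem of \textsc{Margulis}: a lattice in $\PSL_2(\R)$ with dense commensurator is arithmetic.\footnote{G. A. Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991, Chapter IX.} The algebraic studies of \textsc{Piatetski-Shapiro} and \textsc{Shafarevich}, \textsc{Ihara} and \textsc{Mochizuki} assume instead that the fields or correspondences are essentially unramified.\footnote{I. I. Piatetski-Shapiro and I. R. Shafarevich, \emph{Galois theory of transcendental extensions and uniformization}, Izv. Akad. Nauk SSSR 30 (1966); Y. Ihara, \emph{On Congruence Monodromy Problems}, Tokyo, 1968--69; S. Mochizuki, \emph{Correspondences on curves}, J. Pure Appl. Algebra 131 (1998).} The characterizations of modular correspondences by \textsc{Clozel} and \textsc{Ullmo} and by \textsc{Mok} and \textsc{Ng} take the locally symmetric space as given.\footnote{L. Clozel and E. Ullmo, J. reine angew. Math. 558 (2003); N. Mok and S.-C. Ng, J. reine angew. Math. 669 (2012).} I know of no earlier result which obtains the discontinuous group from equations of this generality.

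Let $\phi$ be nonconstant and meromorphic in a disc $U$ of the upper half-plane, however small. We say that $\phi$ \emph{admits} $\gamma$ if $\phi(u)$ and $\phi(\gamma u)$ satisfy a modular equation on $U\cap\gamma^{-1}U$. There is no condition when this set is empty. An \emph{automorphic function} of a lattice means a nonconstant rational function on its compactified quotient.

\medskip
\noindent\textbf{Theorem I.} \emph{Let $\Gamma$ be a dense subgroup of $\PSL_2(\R)$ whose traces are algebraic numbers. The element $\phi$ admits every substitution of $\Gamma$ if and only if it is}
\begin{itemize}
\item \emph{an algebraic function of $u$, or}
\item \emph{an algebraic function of an automorphic function of an arithmetic Fuchsian group whose commensurator contains $\Gamma$.}
\end{itemize}

Nothing is assumed about the continuation, the growth or the periods of $\phi$, or about the degrees and coefficients of the equations. The group $\Gamma$ may be free on two generators. The condition on the traces can be replaced by the condition that the $G_\gamma$ have algebraic coefficients (\S6). I have not been able to dispense with both conditions. The one on traces enters only through the spectral gap theorem quoted in \S5.

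The ``if'' part of Theorem I is Poincar\'e's observation: for $\gamma$ in the commensurator, an automorphic function $J$ and its transform $J\circ\gamma$ are rational functions on a common curve. The proof of the converse uses a second theorem, which concerns nonlinear equations of any order and has no arithmetic hypothesis.

\medskip
\noindent\textbf{Theorem II.} \emph{Let $\phi$ be meromorphic in a connected open subset $U$ of the sphere. Let $\gamma_1,\gamma_2$ be loxodromic (possibly hyperbolic) M\"obius substitutions whose attracting fixed points lie in $U$ and whose repelling fixed points are distinct. Suppose, for $i=1$ and for $i=2$, that the germs $\phi,\phi\circ\gamma_i,\phi\circ\gamma_i^2,\dots$ at the attracting point of $\gamma_i$ are algebraically dependent over $\C(u)$. Then $\phi$ is an algebraic function.}
\medskip

Statements of this kind are known for linear equations with commuting operators, and for local conjugacies between rational maps.\footnote{R. Sch\"afke and M. F. Singer, \emph{Consistent systems of linear differential and difference equations}, arXiv:1605.02616; R. Dujardin, C. Favre and T. Gauthier, \emph{When do two rational functions have locally biholomorphic Julia sets?}, arXiv:2201.04116; Z. Ji and J. Xie, \emph{Local rigidity of Julia sets}, arXiv:2302.02562.} Here the equations are multiple-valued in both directions, and the difficulty is again to bound the number of branches.

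The sections are as follows.

\S1 Analytic continuation regarded as an automorphism of a field.

\S2 Proof that equations for two contractions make a function algebraic.

\S3 Passage from a function element to a single-valued function in the whole disc.

\S4 Proof that a function which does not grow slowly is automorphic.

\S5 Proof that a function which grows slowly is algebraic.

\S6 Consequences of the two theorems, and the part played by the hypotheses.

\section{Analytic continuation regarded as an automorphism of a field.}

Let $\mathcal P$ be the algebraically closed field of convergent Puiseux series in $u$. We put $u=e^z$ and regard each element of $\mathcal P$ as a function in some left half-plane. Let $k\subset\C$ be a countable algebraically closed field, and let $\Omega\subset\mathcal P$ be an algebraically closed extension of $k$ of finite transcendence degree. Then $\Omega$ is countable.

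Give $\mathfrak A=\operatorname{Aut}(\Omega/k)$ the topology of pointwise convergence, $\Omega$ being discrete. The subgroup fixing a transcendence basis is open, and it is compact because it is a Galois group. So $\mathfrak A$ is locally compact and totally disconnected. A subset of $\mathfrak A$ is relatively compact exactly when it gives only finitely many images to each member of a transcendence basis. It then does the same for every element of $\Omega$.

We use the following theorem of \textsc{Willis}.\footnote{G. Willis, \emph{The structure of totally disconnected, locally compact groups}, Math. Ann. 300 (1994), Theorem 1. The consequences (A) and (B) below are familiar in this theory; compare U. Baumgartner and G. Willis, Israel J. Math. 142 (2004). Its connection with difference fields was developed by Z. Chatzidakis and E. Hrushovski, \emph{An invariant for difference field extensions}, arXiv:0902.0844.} For each element $\alpha$ of a totally disconnected locally compact group there is a compact open subgroup $V$ such that, with
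\[
V_+=\bigcap_{n\ge0}\alpha^nV\alpha^{-n},\qquad V_-=\bigcap_{n\ge0}\alpha^{-n}V\alpha^{n},
\]
one has $V=V_+V_-$, and the increasing unions $V_{++}=\bigcup_{n\ge0}\alpha^nV_+\alpha^{-n}$ and $V_{--}=\bigcup_{n\ge0}\alpha^{-n}V_-\alpha^{n}$ are closed. By Baire's theorem the compact groups $\alpha^nV_+\alpha^{-n}$ are open in $V_{++}$. Hence every compact subset of $V_{++}$ lies in one of them.

If $\alpha^{-n}\sigma\alpha^n\to1$ as $n\to+\infty$, then $\alpha^{-m}\sigma\alpha^m\in V_+$ for large $m$, so $\sigma\in V_{++}$. Consequently:

\medskip
(A) \emph{A relatively compact set of elements $\sigma$, each satisfying $\alpha^{-n}\sigma\alpha^n\to1$, is contained in a compact subgroup.}
\medskip

Next let $\sigma=\sigma_+\sigma_-\in V$ with $\sigma_\pm\in V_\pm$, and suppose that $\{\alpha^n\sigma\alpha^{-n}:n\in\Z\}$ is relatively compact. For $n\ge0$ we have $\alpha^n\sigma_-\alpha^{-n}\in V$. So the elements $\alpha^n\sigma_+\alpha^{-n}$, $n\ge0$, lie in a compact subset of $V_{++}$, and therefore in one group $\alpha^mV_+\alpha^{-m}$. This gives $\sigma_+\in\alpha^{m-n}V\alpha^{n-m}$ for all $n\ge m$. Thus $\sigma_+\in V_-$, and $\sigma\in V_-$. Replacing $\alpha$ by $\alpha^{-1}$ gives $\sigma\in V_+$ as well. Hence:

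\medskip
(B) \emph{If the conjugates $\alpha^n\sigma\alpha^{-n}$, $n\in\Z$, form a relatively compact set and one of them lies in $V$, then all of them do.}
\medskip

In both applications $\alpha$ will be the automorphism $f(z)\mapsto f(z+\ell)$ of $\Omega$. There will be a countable set $\Sigma$ containing all singular points met in continuing the elements of $\Omega$, and we enlarge $\Sigma$ so that it is invariant under translation by $\pm\ell$ and $\pm2\pi i$. A \emph{circuit} is a polygonal path in the $z$-plane which avoids $\Sigma$, comes from $\re z=-\infty$ along a horizontal half-line, and returns there along a horizontal half-line. In each case we shall check that continuation along a circuit $c$ defines an element $\sigma_c\in\mathfrak A$. Continuing $f(z+\ell)$ along $c$ amounts to continuing $f$ along $c+\ell$, so
\begin{equation}\label{conj}
\alpha^{-n}\sigma_c\,\alpha^n=\sigma_{c+n\ell}.
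\end{equation}

\section{Proof that equations for two contractions make a function algebraic.}

Assume the hypotheses of Theorem II, and suppose that $\phi$ is transcendental. Choose the coordinate so that $\gamma_1u=\lambda u$, with $\lambda=e^\ell$ and $\re\ell<0$. The repelling point $q$ of $\gamma_2$ is then finite. Put $\phi_j(u)=\phi(\lambda^ju)$ for $j\in\Z$.

Let $m\ge1$ be least such that $\phi_0,\dots,\phi_m$ are algebraically dependent over $\C(u)$. Any $m$ consecutive $\phi_j$ are independent, so the relation involves both $\phi_0$ and $\phi_m$. Let $k$ contain $\lambda$ and the coefficients of the relation. Let $\Omega$ be the algebraic closure of $k(u,\phi_0,\dots,\phi_{m-1})$ in $\mathcal P$. For every $n$ the functions
\begin{equation}\label{basis}
u,\ \phi_n,\ \dots,\ \phi_{n+m-1}
\end{equation}
form a transcendence basis of $\Omega$ over $k$. In particular $\alpha\in\mathfrak A$.

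We first continue $\phi$ as Koebe does with the duplication formula. For large $n$ the functions \eqref{basis} are meromorphic in any prescribed disc $|u|<r$. Therefore every element of $\Omega$ is algebraic over the field of meromorphic functions in that disc, whatever $r$ may be. This provides the set $\Sigma$, in which we also include the logarithms of $q$ if $q\ne0$. Continuation along a circuit $c$ is a $k$-embedding of $\Omega$ in $\mathcal P$ which fixes \eqref{basis} for large $n$. It is therefore an element $\sigma_c\in\mathfrak A$. For given $f\in\Omega$ and large $n$, the circuit $c+n\ell$ lies in a half-plane where $f$ is single-valued. By \eqref{conj},
\begin{equation}\label{contr}
\alpha^{-n}\sigma_c\,\alpha^n\longrightarrow1 .
\end{equation}

The same continuation can be made with $\gamma_2$. Since $U\setminus\{q\}$ is connected, it gives the following.

\medskip
$(*)$ Any germ obtained from $\phi$ by continuation along a path avoiding $q$ is a root of a polynomial whose coefficients are meromorphic on the sphere outside an arbitrarily small disc about $q$.
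\medskip

Choose $a$ with $|\lambda|^me^{a-1}>|q|$. Choose a horizontal half-line $h$ which avoids $\Sigma$ and runs from $\re z=-\infty$ to a point $z_1$ with $\re z_1=a$. Consider two kinds of circuits.

Those of the first kind lie in $\re z<a+1$. They all fix one and the same basis \eqref{basis}, so they give a relatively compact subset of $\mathfrak A$.

Those of the second kind follow $h$ to $z_1$, describe a closed path in $\re z>a-1$, and return along $h$. Let $0\le j<m$. By $(*)$, the continuation of $\phi_j$ along $h$ to $z_1$ is a root of a fixed polynomial with coefficients meromorphic in $\re z>a-1$. Thus $\phi_j$ has only finitely many images under these circuits. They too give a relatively compact subset of $\mathfrak A$.

Now take any circuit $c$. At each place where it crosses $\re z=a$, insert a detour which runs inside the strip $|\re z-a|<1$ to $z_1$, then to the left along $h$, and then back by the same route. This expresses $\sigma_c$ as a product of automorphisms of the two kinds. By \eqref{contr} and (A), all the $\sigma_c$ lie in one compact subgroup. So there are only finitely many series $\sigma_c\phi$. Every branch of $\phi$ at $e^{z_1}$ is the continuation along $h$ of one of them. Hence $\phi$ has only finitely many branches over the finite plane.

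The degree of $\phi$ over the field of meromorphic functions in $|u|<r$ is the number of its branches in that disc, and so is bounded. The monic minimal polynomial is therefore independent of $r$ for large $r$, and its coefficients are meromorphic in $\C$. By $(*)$ its roots, and hence its coefficients, are algebraic over the field of functions meromorphic near $\infty$. The coefficients thus have no essential singularity at $\infty$, and are rational. This contradicts the transcendence of $\phi$.

\medskip
\emph{Under the hypotheses of Theorem II, $\phi$ is an algebraic function.}

\section{Passage from a function element to a single-valued function in the whole disc.}

Let $\phi$ admit every substitution of a dense subgroup $\Gamma$ of $\PSL_2(\R)$. Take a finitely generated dense subgroup $\Gamma_0\subset\Gamma$. For instance, two noncommuting elliptic elements close to the identity generate a non-elementary group which, by J\o rgensen's inequality, is not discrete, and such a group is dense. By Selberg's lemma the elements of finite order in $\Gamma_0$ have only finitely many traces. So $\Gamma_0$ contains an elliptic element of infinite order whose fixed point lies in $U$.

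We pass to the unit disc $\D$ in such a way that this element becomes
\[
u\mapsto\lambda u,\qquad \lambda=e^\ell,\quad \re \ell=0,\quad \lambda\text{ not a root of unity}.
\]
This normalization is kept through \S5. Lengths, distances and areas in $\D$ refer to the metric of curvature $-1$. After shrinking $U$, we may suppose that it is centred at $0$ and that $\phi$ is meromorphic near its closure.

For $\delta\in\Gamma_0$ the function $\phi\circ\delta$ is defined on the disc $\delta^{-1}U$. These discs cover $\D$, and where two of them overlap the two functions are algebraically dependent. Let $k$ contain the coefficients of all these relations, and let $\Omega$ be the algebraic closure of $k(\phi)$ in $\mathcal P$. Since $\phi(\lambda u)\in\Omega$, we have $\alpha\in\mathfrak A$.

Fix $f\in\Omega$ and $l>0$. Finitely many of the discs $\delta^{-1}U$ cover the closed ball of radius $l$ about $0$. Every path of length at most $l$ starting at $0$ splits into a bounded number of arcs, each contained in one of these discs, the first in $U$. By successive elimination, the continuation of $f$ satisfies on each arc one of a \emph{finite} list of irreducible equations $P(f,\phi\circ\delta)=0$ over $k$. The roots of each such equation branch at only finitely many points of $\delta^{-1}U$. Thus along paths of length at most $l$ the function $f$ meets only algebraic singularities, and these lie over a finite subset of $\D$.

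This provides $\Sigma$. We use circuits in the half-plane $\re z<0$, whose images in $\D$ are closed paths of finite length through $0$. The last arc of such a path can be taken in $U$, so $\sigma_cf$ is algebraic over $k(\phi)$. Hence $\sigma_c$ is a $k$-embedding of $\Omega$ in itself, and so is an automorphism. The finite list also shows that circuits of length at most $l$ give only finitely many images of $\phi$. Rotation preserves length. By \eqref{conj}, the conjugates of any $\sigma_c$ by the powers of $\alpha$ therefore form a relatively compact set.

Let $V$ be Willis's subgroup for $\alpha$ and let $L$ be its fixed field. As $V$ is compact, $\Omega/L$ is Galois with group $V$. As $V$ is open, $L$ is contained in a finitely generated extension of $k$, so $L=k(\psi_1,\dots,\psi_r)$. The vector $\Psi=(\psi_1,\dots,\psi_r)$ has a period $2\pi ip$, with $p$ a positive integer. We claim that $\Psi$ is meromorphic in the whole half-plane $\re z<0$.

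If not, let $\re z<a$, with $a<0$, be the largest half-plane in which it is meromorphic. On the line $\re z=a$ it has only algebraic singularities, and their images $e^z$ are finite in number. By periodicity and the maximality of $a$, there is a true branch point $z_0$ on this line. Since $\lambda$ is not a root of unity, $\Psi$ is meromorphic at $z_0+n\ell$ for some $n$. Let $c$ be a circuit which approaches $z_0$ from the left, goes once round it on a sufficiently small polygon, and returns. Then
\[
\sigma_c\Psi\ne\Psi,\qquad \sigma_{c+n\ell}\Psi=\Psi .
\]
So $\sigma_c\notin V$, while $\alpha^{-n}\sigma_c\alpha^n\in V$. This contradicts (B), and the claim follows.

Some $\psi_j$ is nonconstant. The elementary symmetric functions of $\psi_j(z+2\pi i\nu)$, $0\le\nu<p$, are meromorphic functions of $u$ in $\D$, including at the origin. They are algebraic over $k(\phi)$, and one of them, say $\psi$, is nonconstant.

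Whenever $\gamma\in\Gamma$ and $U\cap\gamma^{-1}U\neq\emptyset$, the functions $\psi$ and $\psi\circ\gamma$ are algebraically dependent on this set, and hence on $\D$. The substitutions $\gamma$ for which $\psi\circ\gamma$ is algebraic over $\C(\psi)$ form a group. A dense subgroup of a connected group is generated by its elements near the identity. We conclude:

\medskip
\emph{The element $\phi$ is an algebraic function of a single-valued function $\psi$, meromorphic in the whole of $\D$, such that $\psi\circ\gamma$ is algebraic over $\C(\psi)$ for every $\gamma\in\Gamma$.}
\medskip

From now on we write $\phi$ for $\psi$. Let $K$ be the field of all meromorphic functions in $\D$ that are algebraic over $\C(\phi)$. It is stable under $\Gamma$ and under $d/d\phi$. With $\{\ ,\ \}$ denoting the Schwarzian derivative, we have for every $\gamma\in\Gamma$
\begin{equation}\label{cocycle}
(\phi\circ\gamma)'=a_\gamma\,\phi',\qquad
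\{\phi\circ\gamma,u\}=\{\phi,u\}+q_\gamma\,\phi'^2,\qquad a_\gamma,\,q_\gamma\in K .
\end{equation}

\section{Proof that a function which does not grow slowly is automorphic.}

Let $T(R,f)$ be the Nevanlinna characteristic of $f$ on the circle of hyperbolic radius $R$ about $0$. We say that $f$ \emph{grows slowly} if $T(R,f)=o(R)$.

A finitely generated field $L$ with $\C\subsetneq L\subset K$ is the function field of a compact curve $X$, and it defines a holomorphic map $\Phi:\D\to X$. Two smooth $2$-forms on $X$ with the same integral differ by $dd^c$ of a bounded function. Their pull-backs therefore have the same characteristic up to $O(1)$. So for nonconstant $f\in L$ the quotient $T(R,f)/[L:\C(f)]$ is independent of $f$, up to $O(1)$. If $X$ has genus $g\ge2$ we may use its hyperbolic area form, which has integral $2\pi(2g-2)$. By the Schwarz--Pick lemma its pull-back is at most the area form of $\D$, whose characteristic is $2\pi R+O(1)$. Hence
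\begin{equation}\label{genus}
T(R,f)\le\frac{[L:\C(f)]}{2g-2}\,R+O(1).
\end{equation}

In this section we suppose that $\phi$ does not grow slowly. Then $\phi$ is transcendental. By \eqref{genus}, the ratio $(2g-2)/[L:\C(\phi)]$ is bounded above as $L$ runs over the finite extensions of $\C(\phi)$ in $K$.

Put $\phi_j(u)=\phi(\lambda^ju)$. The degrees
\[
d_n=[\C(\phi_0,\dots,\phi_{n+1}):\C(\phi_0,\dots,\phi_n)]
\]
do not increase with $n$, so they have a constant value $d$ for $n\ge N$. (This is Cohn's limit degree.) Since $T(R,\phi_1)=T(R,\phi_0)$ is unbounded, $\phi_0$ and $\phi_1$ have the same degree in any function field containing both. It follows that $[\C(\phi_0,\dots,\phi_{n+1}):\C(\phi_1,\dots,\phi_{n+1})]$ also equals $d_n$.

For $i\le j$ let $X_{i,j}$ be the curve with function field $\C(\phi_i,\dots,\phi_{j+N})$, and put $X=X_{0,0}$. The rotation identifies $X_{i,j}$ with $X_{i+1,j+1}$. Lengthening the interval $[i,j]$ by one at either end gives a covering of degree $d$. By comparing degrees we see that $X_{-n,n}$ is the normalization of the fibre product $X_{-n,0}\times_XX_{0,n}$.

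If $d=1$, the rotation induces an automorphism of $X$ which fixes $\Phi(0)$, with multiplier $\lambda^p$ for some $p\ge1$. This automorphism has infinite order. So $X$ has genus $0$ and has a coordinate $x$ with $x(\lambda u)=\lambda^px(u)$. Then $x$ is a multiple of $u^p$ and $\phi$ is rational, which is excluded. Hence $d\ge2$. The numbers
\[
\chi_n=\bigl(2g(X_{0,n})-2\bigr)/d^n
\]
are nondecreasing by the Riemann--Hurwitz formula, and they are bounded above. Since $\chi_n\ge-2d^{-n}$, their limit $\chi_\infty$ is nonnegative.

We now show that the ramification of these coverings comes from a single orbifold structure on $X$. Fix $x\in X$. In a covering of $X$ of degree $m$, give each point over $x$ with ramification index $e$ the probability $e/m$. These probabilities are compatible with further coverings. They define a random system of points over $x$, one on each curve $X_{i,j}$ with $i\le0\le j$.

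Let $e_n^+$, $e_n^-$, $e_n$ be the ramification indices over $X$ of the random points on $X_{0,n}$, $X_{-n,0}$, $X_{-n,n}$. In a normalized fibre product, over two points with indices $e',e''$ there lie $\gcd(e',e'')$ points, each of index $\operatorname{lcm}(e',e'')$. So the random points on $X_{0,n}$ and $X_{-n,0}$ are independent, and $e_n=\operatorname{lcm}(e_n^+,e_n^-)$. Writing $\mathbf E_x$ for the expectation, the Riemann--Hurwitz formula reads
\[
\chi_n=\chi_0+\sum_x\mathbf E_x\Bigl(1-\frac1{e_n^\pm}\Bigr),\qquad
\chi_{2n}=\chi_0+\sum_x\mathbf E_x\Bigl(1-\frac1{e_n}\Bigr).
\]
Since $e_n\ge e_n^\pm$, it follows that
\[
\sum_x\mathbf E_x\Bigl|\frac1{e_n^+}-\frac1{e_n^-}\Bigr|\le2(\chi_{2n}-\chi_n)\longrightarrow0 .
\]
The limits of the nondecreasing sequences $e_n^+$ and $e_n^-$ are thus independent and almost surely equal. So they are almost surely equal to a constant $e(x)\in\{1,2,\dots,\infty\}$, which is also the limit of $e_n$. Moreover
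\[
\chi_0+\sum_x\Bigl(1-\frac1{e(x)}\Bigr)=\chi_\infty\in[0,\infty).
\]
Hence $e(x)=1$ for all but finitely many $x$. The orbifold $(X,e)$, in which the points with $e=\infty$ are punctures, is uniformized by a map $J$ defined on the plane or on a disc. Let $t$ be the multiple-valued inverse of $J$.

Let $\pi_0,\pi_1$ be the maps from $Y=X_{0,1}$ to $X_{0,0}=X$ and to $X_{1,1}\cong X$. Let $m_0(y)$, $m_1(y)$ be their ramification indices at $y\in Y$. Condition the random system on passing through $y$. The resulting distribution is given by the ramification indices over $Y$, and so is the same whether we started from $\pi_0y$ or from $\pi_1y$. Computing the limiting index over $Y$ in both ways, we get
\[
e(\pi_0y)/m_0(y)=e(\pi_1y)/m_1(y)\in\{1,2,\dots,\infty\}.
\]
Thus $\pi_0$ and $\pi_1$ are orbifold coverings for one and the same orbifold structure on $Y$. Consequently $t\circ\pi_0$ and $t\circ\pi_1$ differ locally by a M\"obius substitution.\footnote{The use of the invariant Schwarzian of an unramified correspondence goes back to Ihara's work cited above.}

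The meromorphic quadratic differential $\{t\circ\Phi,u\}\,du^2$ on $\D$ is therefore invariant under $u\mapsto\lambda u$. Its Laurent expansion shows that it equals $c\,du^2/u^2$ for a constant $c$. The Schwarzian $\{t,\phi\}$ is a rational function on $X$, so
\[
\{\phi,u\}-\frac c{u^2}\in K\phi'^2 .
\]
Pulling back by $\delta\in\Gamma$ and using \eqref{cocycle}, we find that
\[
c\Bigl(\frac{\delta'(u)^2}{(\delta u)^2}-\frac1{u^2}\Bigr)\in K\phi'^2 .
\]
Suppose that $c\neq0$, and take two substitutions $\delta$ for which the points $\delta^{-1}0$ are distinct and different from $0$. The quotient of the two corresponding expressions is a nonconstant rational function of $u$ lying in $K$. Then $\phi$ would be algebraic. Hence $c=0$.

It follows that $\Phi=J\circ M$ for a M\"obius substitution $M$. This holds at first locally, and then by continuation on $\D$ minus a discrete set, which $M$ maps into the domain of $J$. The domain of $J\circ M$ is a round disc or a once-punctured sphere. If it is not $\D$ itself, it contains an arc of the unit circle, across which $\phi$ extends. This is impossible, for the following reason.

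\medskip
(C) \emph{If $\phi$ extends meromorphically across an arc of the unit circle, it is algebraic.}
\medskip

Indeed, the dense group $\Gamma$ contains two hyperbolic elements with attracting points in the arc and with distinct repelling points. Their modular equations persist near the attracting points, and Theorem II applies. Note that (C) does not depend on the growth of $\phi$.

So $\Phi$ is the uniformizing map of $(X,e)$, and $\phi$ is an automorphic function of a lattice. The group $\Lambda$ of all automorphisms of $\D$ that leave $\phi$ unchanged is discrete and contains this lattice, so it is itself a lattice. For $\delta\in\Gamma$, the group $\Lambda$ permutes the finitely many roots in $K$ of the equation for $\phi\circ\delta$ over $\C(\phi)$. The stabilizer of $\phi\circ\delta$ is $\Lambda\cap\delta^{-1}\Lambda\delta$, which therefore has finite index in $\Lambda$. Thus $\Gamma$ lies in the commensurator of $\Lambda$, and Margulis's theorem gives:

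\medskip
\emph{If $\phi$ does not grow slowly, it is an automorphic function of an arithmetic Fuchsian group whose commensurator contains $\Gamma$.}

\section{Proof that a function which grows slowly is algebraic.}

Now let $\phi$ grow slowly. By the beginning of \S4, so does every element of $K$. Inequality \eqref{genus} no longer says anything about the genus. We shall show instead that $\phi$ is close to a M\"obius substitution at most points near the boundary, and use this to continue it across the boundary. The letter $C$ denotes constants.

Let $B$ be the set of $g\in\operatorname{Aut}\D$ with $\dist(0,g0)\le1$. Normalize the bi-invariant Haar measure so that $|B|=1$. The set $B$ is invariant under left multiplication by rotations. So if $\dist(0,v)=R$, the integral over $B$ of a function of $gv$ is an average of its means on circles with radii between $R-1$ and $R+1$. In particular
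\begin{equation}\label{slow}
\int_B\bigl|\log|f(gv)|\bigr|\,dg=o(R)\qquad\text{for each nonzero }f\in K .
\end{equation}

Choose three elements of $\Gamma$ whose trace-free parts form a basis of the Lie algebra. Since the traces of $\Gamma$ are algebraic, the trace form shows that $\operatorname{Ad}\Gamma$ has algebraic entries in this basis. This is the hypothesis of the local spectral gap theorem of \textsc{Boutonnet}, \textsc{Ioana} and \textsc{Salehi Golsefidy}.\footnote{R. Boutonnet, A. Ioana and A. Salehi Golsefidy, \emph{Local spectral gap in simple Lie groups and applications}, Invent. Math. 208 (2017), arXiv:1503.06473, Theorem A. It holds for every dense subgroup of a connected simple Lie group whose adjoint matrices are algebraic in some basis, and for every measurable $B$ with compact closure and nonempty interior. It builds on work of Bourgain--Gamburd, Bourgain--Yehudayoff and Benoist--de Saxc\'e.} That theorem provides a finite set $S_0\subset\Gamma$ such that every square-integrable $F$ on the group with $\int_BF=0$ satisfies
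\[
\|F\|_{L^2(B)}\le C\sum_{s\in S_0}\|F(s\,\cdot)-F\|_{L^2(B)} .
\]

Apply it to $F=1_E-|E|$, where $E\subset B$. We extend $F$ to $S_0B\setminus B$ by cutting this set into finitely many pieces and translating each into $B$ by an element of $\Gamma$, and we put $F=0$ elsewhere. We obtain a finite symmetric set $S\subset\Gamma$, containing $1$ and independent of $E$, such that
\[
\min(|E|,1-|E|)\le C\sum_{s\in S}\int_{B\cap s^{-1}B}|1_E(sg)-1_E(g)|\,dg .
\]
Let $F$ be a real integrable function on $B$ with median $m_F$. Taking $E=\{F>y\}$ and integrating in $y$, we get
\begin{equation}\label{gap}
\int_B|F-m_F|\,dg\le C\sum_{s\in S}\int_{B\cap s^{-1}B}|F(sg)-F(g)|\,dg .
\end{equation}

\medskip
\emph{The first derivative.} Put $\nu(p)=|\ord_p\phi'|$ and $\nu_s(p)=|\ord_pa_s|$. By \eqref{cocycle}, $|\nu(sp)-\nu(p)|\le\nu_s(p)$. Let $n(R,\nu)$ be the sum of $\nu(p)$ over $\dist(0,p)\le R$, and define $n(R,\nu_s)$ likewise. For $0<\rho<1$ let $h(v)$ be the sum of $\nu(p)$ over $\dist(p,v)<\rho$.

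Fix $R$. If $\rho$ is small enough, then for every $v$ with $\dist(0,v)\le R+2$ the function $g\mapsto h(gv)$ vanishes on more than half of $B$. Apply \eqref{gap} to it, integrate over these $v$ with respect to area, and divide by the area of a ball of radius $\rho$. The result is
\[
n(R,\nu)\le C\sum_{s\in S}n(R+4,\nu_s).
\]
Nevanlinna's counting functions are the integrals of such numbers against $dR/\sinh R$, and the $a_s$ grow slowly. So the counting functions of the zeros and poles of $\phi'$ are $o(R)$.

Let $\dist(0,v)=R$ and $F(g)=\log|\phi'(gv)|$. Jensen's formula now gives $\int_BF=o(R)$. Also $F(sg)-F(g)=\log|a_s(gv)|+O(1)$, because $\log|s'|$ is bounded on $\D$. By \eqref{slow} and \eqref{gap},
\begin{equation}\label{first}
\int_B\bigl|\log|\phi'(gv)|\bigr|\,dg=o(R).
\end{equation}

\medskip
\emph{The Schwarzian derivative.} Put $Q=\{\phi,u\}$ and $\|Q\|(u)=(1-|u|^2)^2|Q(u)|$. Again let $\dist(0,v)=R\to\infty$, and now put $F(g)=Q(gv)\,g'(v)^2$. By \eqref{cocycle},
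\[
F(sg)-F(g)=(q_s\phi'^2)(gv)\,g'(v)^2 .
\]
Here $g'(v)$ is bounded for $g\in B$. By \eqref{slow} and \eqref{first}, for each $s\in S$ we have $|F(sg)-F(g)|\le e^{R/8}$ outside a subset of $B$ of measure $o(1)$.

Let $N=\lceil e^{9R/8}\rceil$, and define on $\C$ the function
\[
\Theta(w)=\min\bigl(1,e^{-3R/2}|w|\bigr)\,\bigl(w/|w|\bigr)^N,\qquad\Theta(0)=0 .
\]
It is bounded by $1$ and has Lipschitz constant $O(Ne^{-3R/2})=O(e^{-3R/8})$. Apply \eqref{gap} to the real and imaginary parts of $\Theta\circ F$. This shows that $\Theta\circ F$ differs from a constant by $o(1)$ in $L^1(B)$.

Let $g_0$ be the rotation about $v$ through the angle $\pi/(2N)$. Then $F(gg_0)=e^{\pi i/N}F(g)$, and so $\Theta(F(gg_0))=-\Theta(F(g))$. On the other hand $g_0$ is within $O(e^R/N)=o(1)$ of the identity, so $|Bg_0\setminus B|=o(1)$. The constant must therefore be $o(1)$. It follows that $|F|\le e^{3R/2}$ outside a subset of $B$ of measure $o(1)$. Since $\|Q\|(gv)=(1-|v|^2)^2|F(g)|\le Ce^{-2R}|F(g)|$, we get $\int_B\min(1,\|Q\|(gv))\,dg\to0$. Integrating over a ball of radius $1$ about $v$, we obtain
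\begin{equation}\label{second}
\int_B\eta(gv)\,dg\longrightarrow0,\qquad\text{where}\quad
\eta(v)=\int_{\dist(u,v)<1}\min\bigl(1,\|Q\|(u)\bigr)\,dA(u).
\end{equation}

\medskip
\emph{A path to the boundary which avoids the exceptional sets.} Let $b\in\operatorname{Aut}\D$ be the translation of length $1$ along a diameter. For measurable $Z\subset B$, let $Z^\circ$ be the set of $g\in B$ with $Sg\cap B\subset Z$. If $|Z|<\frac12$, then \eqref{gap} applied to $1_Z$ gives $|Z|\le C|Z\setminus Z^\circ|$. Thus $|Z^\circ|\le\theta|Z|$ with a fixed $\theta<1$.

Cover $Bb^{-1}$ by sets $t_1^{-1}B,\dots,t_m^{-1}B$ with $t_i\in\Gamma$. Choose $p$ with $m\theta^p\le\frac12$, and put $S_1=\bigcup_iS^pt_i$. Let
\[
Z^*=\{g\in B:\ S_1\,g\,b^{-1}\cap B\subset Z\}.
\]
If $g\in Z^*$ and $t_igb^{-1}\in B$, then $t_igb^{-1}$ lies in the set obtained from $Z$ by applying the operation $^\circ$ $p$ times. Hence $|Z^*|\le\frac12|Z|$ whenever $|Z|<\frac12$.

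Suppose that $E_j\subset B$ are measurable sets with $|E_j|\le\frac18$ for all $j\ge n$. Put $Z_j^{(0)}=\emptyset$ and $Z_j^{(i+1)}=E_j\cup(Z_{j+1}^{(i)})^*$. By induction these sets increase with $i$ and have measure at most $\frac14$. As $S_1$ is finite, their unions $Z_j$ satisfy $Z_j=E_j\cup Z_{j+1}^*$. We may start at any $g_n\in B\setminus Z_n$, and from a point of $B\setminus Z_j$ we can always move to a point of $B\setminus Z_{j+1}$. This gives a sequence with
\begin{equation}\label{path}
g_j\in B\setminus E_j,\qquad g_{j+1}=s_j\,g_j\,b^{-1},\qquad s_j\in S_1\qquad(j\ge n).
\end{equation}

\medskip
\emph{Continuation across the boundary.} For each $s\in S_1$, the modular equation expresses $\phi\circ s$ as $A(\phi)$ with a nonconstant algebraic function $A$. Let $P\subset\C$ be a finite nonempty set outside which all branches of these finitely many functions are holomorphic with nonzero derivative. Put
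\[
\omega(x)=\min\Bigl(\min_{x'\in P}|x-x'|,\ \frac1{1+|x|}\Bigr).
\]
Algebraic functions grow at most like a power at their singular points. So there is $\kappa\ge1$ such that, for each $x\in\C\setminus P$, all the branches satisfy
\begin{equation}\label{branch}
|A''/A'|\le C\omega(x)^{-\kappa}\quad\text{on the disc with centre $x$ and radius $\omega(x)/2$.}
\end{equation}

Put $\epsilon=1/(4\kappa+8)$. Let $E_j$ be the set of $g\in B$ for which the point $v=gb^j0$ fails one of the conditions
\begin{equation}\label{good}
e^{-\epsilon j}\le|\phi'(v)|\le e^{\epsilon j},\qquad \omega(\phi(v))\ge e^{-\epsilon j},\qquad \eta(v)\le\eta_j .
\end{equation}
If the numbers $\eta_j$ tend to $0$ slowly enough, then $|E_j|\to0$ by \eqref{slow}, \eqref{first} and \eqref{second}.

Take $n$ large and a sequence \eqref{path}. The constants below do not depend on $n$. The points $v_j=g_jb^j0$ satisfy \eqref{good}, and
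\[
v_{j+1}=s_jv_j,\qquad C^{-1}e^{-j}\le1-|v_j|^2\le Ce^{-j}.
\]
Put $x_j=\phi(v_j)$ and $w_j=s_{j-1}\cdots s_n$. As $\phi'(v_n)\ne0$, there are germs $H_j$ at $x_n$ with $\phi\circ w_j=H_j\circ\phi$ near $v_n$. Here $H_n$ is the identity and $H_{j+1}=A_j\circ H_j$, where $A_j$ is one of the above branches at $x_j$. Since $|w_j'(v_n)|=(1-|v_j|^2)/(1-|v_n|^2)$, we have
\[
|H_j'(x_n)|\le Ce^{2\epsilon j-(j-n)} .
\]

Let $\Delta$ be the disc with centre $x_n$ and radius $r=e^{-n/2}$. We show by induction that $H_j$ extends holomorphically to $\Delta$ and satisfies there
\begin{equation}\label{dist}
\bigl|\log\bigl(H_j'/H_j'(x_n)\bigr)\bigr|\le\tfrac1{10}.
\end{equation}
Suppose this holds up to the index $j$. Then $|H_j-x_j|\le Ce^{2\epsilon j-j/2}$ on $\Delta$. For large $n$ this is less than $\omega(x_j)/2$, so $H_{j+1}=A_j\circ H_j$ is holomorphic on $\Delta$. By \eqref{branch}, in passing from $j$ to $j+1$ the left side of \eqref{dist} increases by at most
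\[
Ce^{\kappa\epsilon j}e^{2\epsilon j-j/2}=Ce^{-j/4}.
\]
The sum of these bounds over $j\ge n$ is less than $\frac1{10}$ for large $n$, and the induction is complete.

A subsequence of the functions $(H_j-x_j)/H_j'(x_n)$ converges locally uniformly on $\Delta$. The limit $H$ has $H(x_n)=0$, $H'(x_n)=1$ and $\re H'>0$. It is therefore univalent, and by Koebe's quarter theorem its image contains the disc $|w|<r/4$.

Near $v_n$, the Schwarzian $\{H\circ\phi,u\}$ is the limit along this subsequence of $\{\phi\circ w_j,u\}$. Now
\[
(1-|u|^2)^2\,|\{\phi\circ w_j,u\}|=\|Q\|(w_ju),
\]
and this tends to $0$ in measure near $v_n$, because $\eta(v_j)\to0$. Hence $H\circ\phi$ is a M\"obius substitution $M$. It satisfies $M(v_n)=0$ and $|M'(v_n)|=|\phi'(v_n)|\le e^{\epsilon n}$.

The function $H^{-1}\circ M$ is holomorphic on the round disc $\Delta'=\{u:|M(u)|<r/4\}$ of the sphere. It agrees with $\phi$ near $v_n$, and hence on the connected set $\Delta'\cap\D$. If $\Delta'$ were contained in $\D$, the Schwarz--Pick lemma applied to $M^{-1}$ would give
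\[
\tfrac14e^{-n/2-\epsilon n}\le\frac r{4|M'(v_n)|}\le1-|v_n|^2\le Ce^{-n},
\]
which is false for large $n$. So $\Delta'$ contains an arc of the unit circle, and $\phi$ extends across it. By (C):

\medskip
\emph{If $\phi$ grows slowly and the traces of $\Gamma$ are algebraic, then $\phi$ is an algebraic function.}
\medskip

Together with \S3 and \S4, this proves Theorem I.

\section{Consequences of the two theorems, and the part played by the hypotheses.}

Let $\phi$ admit an arbitrary dense subgroup $\Gamma$, and suppose that the equations $G_\gamma$ have algebraic coefficients. We may take them irreducible. Let $\gamma\in\Gamma$ be elliptic, with fixed point $p\in U$ and multiplier $\lambda$. If $G_\gamma(x,y)$ is a multiple of $x-y$, then $\gamma$ has finite order. Otherwise, after replacing $\phi$ by $1/\phi$ if $p$ is a pole, $x_0=\phi(p)$ is a root of the nonzero polynomial $G_\gamma(x,x)$, and so is algebraic. The curve $G_\gamma=0$ has a tangent of slope $\lambda^m$ at $(x_0,x_0)$, where $m=\ord_p(\phi-x_0)$. In either case $\lambda$ and the trace of $\gamma$ are algebraic.

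Now choose noncommuting $\gamma,\delta\in\Gamma$ close to the identity, such that $\gamma$, $\delta$ and $\gamma\delta$ are elliptic with fixed points in $U$. Small rotations in the same sense about nearby centres have this property. They generate a dense subgroup, all of whose traces are integral polynomials in the traces of these three elements. Theorem I applies to this subgroup, and the last argument of \S4 applies to all of $\Gamma$. Therefore:

\medskip
\emph{If $\phi$ admits a dense subgroup of $\PSL_2(\R)$ with equations that have algebraic coefficients, then $\phi$ is of one of the two kinds in Theorem I.}
\medskip

For a function meromorphic in the whole half-plane, it is enough to have equations for generators of $\Gamma$. Take for example $u+\frac12$ and $-1/u$. They generate a group containing $\PSL_2(\Z)$ and an elliptic element of trace $\frac12$. This element has infinite order, so the group is dense. Suppose that it lies in the commensurator of an arithmetic group. The commensurator consists of classes of elements of a quaternion algebra in $M_2(\R)$ over a totally real field $F$. The substitutions $u+1$ and $u/(u+1)$ force this algebra to contain both off-diagonal matrix units, so it is $M_2(F)$. It must be ramified at all other real places of $F$, so $F=\mathbb Q$. Thus two equations of unspecified degree characterize the classical modular functions:

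\medskip
\emph{Let $\phi$ be a transcendental meromorphic function in the upper half-plane. Then $\phi(u+\frac12)$ and $\phi(-1/u)$ are both algebraic functions of $\phi(u)$ if and only if $\phi$ is an algebraic function of the modular invariant $j(u)$.}
\medskip

The closure of a nondiscrete, Zariski dense group of M\"obius substitutions has identity component conjugate to $\PSL_2(\R)$, $\mathrm{PSU}_2$ or $\PSL_2(\C)$. In the last case Theorem II applies directly. In the case of $\mathrm{PSU}_2$, the argument of \S3 applies with the spherical metric and with the whole $z$-plane. It yields a function $\psi$ which is meromorphic in $\C$ and has at most an algebraic singularity at $\infty$, and so is rational. Hence:

\medskip
\emph{A function element which admits a dense subgroup of $\mathrm{PSU}_2$ or of $\PSL_2(\C)$ is algebraic.}
\medskip

Three examples show the part played by the hypotheses.

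First, the dense group in Theorem I cannot be replaced by a lattice, even by $\PSL_2(\Z)$. The matings of quadratic polynomials with the modular group give conformal maps of the half-plane onto domains with fractal boundary which admit every modular substitution.\footnote{S. Bullett and C. Penrose, \emph{Mating quadratic maps with the modular group}, Invent. Math. 115 (1994); S. Bullett and L. Lomonaco, \emph{Mating quadratic maps with the modular group II}, Invent. Math. 220 (2020).} These maps are neither algebraic nor algebraic over an automorphic function. Being univalent, they grow slowly, which explains why \S5 needs a property of dense groups that lattices lack.

Second, the equations must hold for one and the same element, and not merely for suitably chosen branches. The inverse of a Schwarz triangle map with dense monodromy group $\Gamma$ satisfies $\phi(\gamma u)=\phi(u)$ for suitable branches. It is infinitely many-valued, since otherwise the symmetric functions of its branches would be $\Gamma$-invariant and hence constant.

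Third, the repelling points in Theorem II must be distinct. The function $e^u$ satisfies algebraic equations for both $u\mapsto u/2$ and $u\mapsto(u+1)/2$. A common repelling point at infinity is just the situation of Weierstrass's theorem.

\end{document}
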